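\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\scalar}[2]{{\langle#1,#2\rangle}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{{\Large\bf Polynomials with exponents in compact convex sets -\\
A corrected $L^2$-characterization, proved by scaling}}
\author{Claude}
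\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Magnússon, Sigurðardóttir, Sigurðsson, and Snorrason state that an entire
function which is square integrable for a weight determined by a compact
convex set $S\subset\R^n_+$ is a polynomial with exponents in a hull of
$mS$, taken with respect to a cone of opening angle greater than $\pi/2$.
This statement is false in every dimension $n\geq2$. Under the same
hypotheses we prove it with the angle $\pi/2$, by a single change of
variables, and show that this angle is best possible. The argument also
determines exactly which exponents occur. In addition we give a short proof
of their full characterization of the Lelong classes that are invariant
under convolution.
\end{abstract}

\section{Introduction}
\label{sec:1}

Liouville type theorems recognize polynomials among entire functions by
their size. In approximation theory the entire function is often obtained by
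solving a $\bar\partial$-equation, so its size is known through a weighted
$L^2$-norm, and one would like to read its exponents off the weight.

Let $S\subset\R^n_+$ be compact and convex with $0\in S$, and let $m\geq1$ be
an integer. The monomials $z^\alpha$ with $\alpha\in(mS)\cap\N^n$ span a space
$\PP^S_m(\C^n)$, and they are dominated by $e^{mH_S}$, where $H_S$ is the
supporting function $\varphi_S$ of $S$ in logarithmic coordinates. The
corresponding $L^2$-condition on $f\in\OO(\C^n)$ is
\begin{equation}\label{eq:1.1}
\int_{\C^n}|f|^2e^{-\psi}\,d\lambda<+\infty,
\qquad \psi(z)=2mH_S(z)+a\log(1+|z|^2),
\end{equation}
where $a\geq0$ and $\lambda$ is the Lebesgue measure.

Bayraktar, Hussung, Levenberg, and Perera \cite[Proposition 4.3]{BHLP}
asserted that \eqref{eq:1.1} implies $f\in\PP^S_m(\C^n)$ if $S$ is a polytope
and $a$ is small. Magnússon, Sigurðardóttir, Sigurðsson, and Snorrason
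disproved this in \cite[Example 7.4]{MSSS}. Their main result
\cite[Theorem 7.2]{MSSS}, which is also \cite[Theorem 1.1]{MSSS2}, is the
following replacement. Write $\one=(1,\dots,1)$ and let $d_m$ be the euclidean
distance from $mS$ to $\N^n\setminus mS$. The claim is that \eqref{eq:1.1} with
$0\leq a<d_m$ implies
\begin{equation}\label{eq:1.2}
f\in\PP_m^{\widehat S_\Gamma}(\C^n),\qquad
\Gamma=\Gamma_a=\{\xi\in\R^n\,;\,\scalar\one\xi\geq-(d_m-a)|\xi|\},
\end{equation}
where $\widehat S_\Gamma$ consists of the $x\in\R^n_+$ with
$\scalar x\xi\leq\varphi_S(\xi)$ for all $\xi\in\Gamma$. The cone $\Gamma_a$ has
axis $\one$ and opening angle $\arccos(-(d_m-a)/\sqrt n)>\pi/2$.

\emph{This claim is false for $n\geq2$, so it cannot be proved as stated.} We
keep its hypotheses and prove it with $\Gamma_a$ replaced by the half space
\[
\Pi=\{\xi\in\R^n\,;\,\scalar\one\xi\geq0\}.
\]
Our proofs use no result from \cite{MSSS}. The notation and the elementary
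facts on convex sets that we need are collected in Section \ref{sec:2}.

\smallskip
In Section \ref{sec:3} we prove the corrected statement,
Theorem \ref{thm:3.1}. Every monomial $z^\alpha$ occurring in $f$ has finite
norm. A dilation of the variables compares this norm with itself, and the
comparison says that $\alpha+\one\in mS$. This replaces the coefficient
estimates on polyannuli, the choice of a box of directions, and the passage to
the limit in \cite[Section 7]{MSSS}. Parts (i) and (ii) of
\cite[Corollary 7.3]{MSSS} follow unchanged. In Proposition \ref{prop:3.3} we
list all entire functions satisfying \eqref{eq:1.1}, for every $a\geq0$.

The shift by $\one$ is not new. It appears in Howald's description \cite{How}
of the multiplier ideals of monomial ideals, which was proved analytically by
McNeal and Zeytuncu \cite{MZ} and extended to toric plurisubharmonic weights by
Guenancia \cite[Theorem A]{Gue}. See Seo \cite{Seo} for toric complex spaces.
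Proposition \ref{prop:3.3} is a global counterpart of these local results, and
our reduction to monomials is the usual one, found for example in \cite{Gue}.
Guenancia continues with an integrability criterion for exponentials of general
concave functions, proved by differentiating along rays. For the weight $\psi$,
subadditivity lets us use instead the familiar device of testing exponents by
scaling. Closest to the present setting is Sigurðardóttir \cite{Sig}, who
builds the Jacobian of the logarithmic coordinates into the weight and so
obtains an $L^2$-version of the Liouville type theorem
\cite[Theorem 3.6]{MSSS}. The first assertion of Theorem \ref{thm:3.1} is a
statement of that kind for $z_1\cdots z_nf$, and what we add to it is the
direct proof.

\smallskip
In Section \ref{sec:4} we give polytopes for which $f(z)=z_1$ satisfies
\eqref{eq:1.1} but not \eqref{eq:1.2}, and we locate the error in the original
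proof. The example also disproves part (iii) of \cite[Corollary 7.3]{MSSS}, and
it rules out every opening angle greater than $\pi/2$ that depends only on $n$,
$m$, $a$, and $d_m$. We know of no earlier correction.

\smallskip
In Section \ref{sec:5} we turn to another principal result of the same paper,
\cite[Theorem 5.8]{MSSS}, which answers a question from
\cite[Section 2]{BHLP}. It gives six equivalent conditions, among them that $S$
is a lower set and that the Lelong class $\LL^S(\C^n)$ is invariant under
convolution. Snorrason \cite{Sno} has related results on uniform continuity. We
prove this theorem in full. The steps involving only conditions (i)--(iv)
follow \cite{MSSS} in substance, and the idea of bounding $H_S$ from below by
$\sum s_j\log|z_j|$ also comes from there. The simplification is to apply the
invariance to these minorants themselves, for every $s\in S$. This treats
translations and convolutions together. It removes the Riemann sums, the
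Phragmén-Lindelöf principle, the continuity theorem for general $H_S$, and the
perturbation of a normal direction on which the original proof depends.

\section{Supporting functions and hulls}
\label{sec:2}

The supporting function $\varphi_T(\xi)=\max_{x\in T}\scalar x\xi$ of a
non-empty compact convex set $T\subset\R^n$ is continuous, subadditive, and
positively homogeneous. If $T\subset\R^n_+$, it is non-decreasing in each
variable. By the separation theorem,
\begin{equation}\label{eq:2.1}
x\in T\quad\Longleftrightarrow\quad
\scalar x\xi\leq\varphi_T(\xi)\ \text{ for all }\xi\in\R^n,
\end{equation}
and $x$ is an interior point of $T$ if and only if the inequality is strict for
all $\xi\neq0$. We write $\ch$ for the convex hull. The simplex
$\Sigma=\ch\{0,e_1,\dots,e_n\}$ has
$\varphi_\Sigma(\xi)=\max\{0,\xi_1,\dots,\xi_n\}$.

Products, exponentials, and positive parts of vectors are taken coordinatewise.
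Thus $e^\xi z=(e^{\xi_1}z_1,\dots,e^{\xi_n}z_n)$ and $\xi_j^+=\max\{\xi_j,0\}$.
On $\C^{*n}=(\C\setminus\{0\})^n$ we put $\Log z=(\log|z_1|,\dots,\log|z_n|)$.

\begin{definition}\label{def:2.1}
Let $S\subset\R^n_+$ be compact and convex with $0\in S$. Its
\emph{logarithmic supporting function} is $H_S=\varphi_S\circ\Log$ on
$\C^{*n}$, and $H_S(z)=\varlimsup_{\C^{*n}\ni w\to z}H_S(w)$ at the remaining
points. The \emph{Lelong class} $\LL^S(\C^n)$ consists of the plurisubharmonic
functions $u$ on $\C^n$ for which $u-H_S$ is bounded above. For a cone
$\Gamma\subseteq\R^n$, the \emph{$\Gamma$-hull} of $S$ is
\[
\widehat S_\Gamma=\{x\in\R^n_+\,;\,\scalar x\xi\leq\varphi_S(\xi)
\text{ for all }\xi\in\Gamma\}.
\]
Finally, $S$ is a \emph{lower set} if $s\in S$ and $0\leq x_j\leq s_j$ for all
$j$ imply $x\in S$.
\end{definition}

Every hull contains $S$, and a larger cone gives a smaller hull. The coordinate
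hyperplanes have measure zero, so we disregard them in integrals.

\section{Exponents of square integrable entire functions}
\label{sec:3}

In this section we show that \eqref{eq:1.2} is correct for the half space
$\Pi$, and then describe the space defined by \eqref{eq:1.1}.

\begin{theorem}\label{thm:3.1}
Let $S\subset\R^n_+$ be compact and convex with $0\in S$, let $m\geq1$ be an
integer, and let $0\leq a<d_m$. If the entire function
$f(z)=\sum_{\alpha\in\N^n}c_\alpha z^\alpha$ satisfies \eqref{eq:1.1}, then
$\alpha+\one\in mS$ whenever $c_\alpha\neq0$. In particular,
$f\in\PP_m^{\widehat S_\Pi}(\C^n)$.
\end{theorem}

\begin{corollary}\label{cor:3.2}
Under the same hypotheses, each of the following conditions implies that
$f\in\PP^S_m(\C^n)$:
\begin{enumerate}
\item[{\bf(i)}] $S=\widehat S_\Lambda$ for a cone $\Lambda\subseteq\Pi$.
\item[{\bf(ii)}] $S$ is a lower set.
\item[{\bf(iii)}] $(mS)\cap\N^n=(m\widehat S_\Pi)\cap\N^n$.
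\end{enumerate}
\end{corollary}

Indeed, in case (i) we have $\widehat S_\Pi\subseteq\widehat S_\Lambda=S$, in
case (ii) $\alpha+\one\in mS$ implies $\alpha\in mS$, and case (iii) is
immediate.

\begin{proof}[Proof of Theorem \ref{thm:3.1}]
Let $c_\alpha\neq0$. The Cauchy formula and the Cauchy-Schwarz inequality give
\[
|c_\alpha z^\alpha|^2\leq
\frac1{(2\pi)^n}\int_{[0,2\pi]^n}|f(e^{i\theta}z)|^2\,d\theta .
\]
We integrate this against $e^{-\psi}d\lambda$, which is invariant under
$z\mapsto e^{i\theta}z$, and find that the positive number
$I=\int_{\C^n}|z^\alpha|^2e^{-\psi}\,d\lambda$ is finite.

Put $T=mS+a\Sigma$, so that $\varphi_T=m\varphi_S+a\varphi_\Sigma$. For
$\xi\in\R^n$ and $z\in\C^{*n}$ we have
\[
H_S(e^\xi z)\leq H_S(z)+\varphi_S(\xi),\qquad
1+|e^\xi z|^2\leq e^{2\varphi_\Sigma(\xi)}(1+|z|^2),
\]
and therefore $\psi(e^\xi z)\leq\psi(z)+2\varphi_T(\xi)$. The substitution
$z\mapsto e^\xi z$ has real Jacobian $e^{2\scalar\one\xi}$, so
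\begin{equation}\label{eq:3.1}
I=e^{2\scalar{\alpha+\one}\xi}
\int_{\C^n}|z^\alpha|^2e^{-\psi(e^\xi z)}\,d\lambda(z)
\geq e^{2\scalar{\alpha+\one}\xi-2\varphi_T(\xi)}\,I.
\end{equation}
Hence $\scalar{\alpha+\one}\xi\leq\varphi_T(\xi)$ for all $\xi$, that is,
$\alpha+\one\in T$.

The lattice point $\alpha+\one$ is thus within distance $a<d_m$ of $mS$, so it
lies in $mS$. For $\xi\in\Pi$ it follows that
$\scalar\alpha\xi\leq\scalar{\alpha+\one}\xi\leq m\varphi_S(\xi)$, which means
that $\alpha\in m\widehat S_\Pi$.
\end{proof}

The bound $a<d_m$ entered only in the last paragraph. Without it, a look at the
case of equality in \eqref{eq:3.1} gives a complete answer.

\begin{proposition}\label{prop:3.3}
Let $S$ and $m$ be as in Theorem \ref{thm:3.1} and let $a\geq0$. The entire
functions satisfying \eqref{eq:1.1} are exactly the linear combinations of the
finitely many monomials $z^\alpha$ for which $\alpha+\one$ is an interior point
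of $T=mS+a\Sigma$.
\end{proposition}

\begin{proof}
Let $z^\alpha$ occur in such a function. We have seen that the measure
$d\mu=|z^\alpha|^2e^{-\psi}d\lambda$ is finite and that $\alpha+\one\in T$. If
$\alpha+\one$ were a boundary point, then
$\scalar{\alpha+\one}\xi=\varphi_T(\xi)$ for some $\xi\neq0$, and the
substitution in \eqref{eq:3.1} would give $\mu(e^\xi E)\geq\mu(E)$ for every
open set $E$. Take $E=\{z\in\C^{*n}\,;\,|\Log z|<|\xi|/2\}$. The sets
$e^{k\xi}E$, $k\in\N$, are disjoint and each has measure at least $\mu(E)>0$,
which is impossible.

Conversely, suppose that $T$ contains the ball with center $\alpha+\one$ and
radius $r>0$. Since $1+|e^\eta|^2\geq e^{2\varphi_\Sigma(\eta)}$, we have
$\psi(e^\eta)\geq2\varphi_T(\eta)\geq2\scalar{\alpha+\one}\eta+2r|\eta|$ for
$\eta\in\R^n$. In the coordinates $z=e^{\eta+i\theta}$ we get
\begin{align}\label{eq:3.2}
\int_{\C^n}|z^\alpha|^2e^{-\psi}\,d\lambda
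&=(2\pi)^n\int_{\R^n}e^{2\scalar{\alpha+\one}\eta-\psi(e^\eta)}\,d\eta\\
&\leq(2\pi)^n\int_{\R^n}e^{-2r|\eta|}\,d\eta<+\infty.\nonumber
\end{align}
So $z^\alpha$ satisfies \eqref{eq:1.1}.
\end{proof}

\section{The opening angle of the cone}
\label{sec:4}

For $n=1$ every $S$ is a lower set, so \eqref{eq:1.2} holds by
Corollary \ref{cor:3.2}. In all other dimensions it fails.

\begin{example}\label{ex:4.1}
Let $n\geq2$, $m\geq1$, and $0<\varepsilon\leq\frac12$, and define $S$ by
\[
mS=\{x\in\R^n_+\,;\ x_1-3x_2\leq0,\ \ x_1-x_2\leq1+\varepsilon,\ \
x_2,\dots,x_n\leq\tfrac32\}.
\]
A point of $\N^n\setminus mS$ satisfies $x_1-3x_2\geq1$, or $x_1-x_2\geq2$, or
$x_j\geq2$ for some $j\geq2$. Its distance to $mS$ is then at least
$1/\sqrt{10}$, $(1-\varepsilon)/\sqrt2$, or $1/2$, respectively. The first of
these numbers is the smallest, and it is the distance from $e_1\notin mS$ to
$(\frac9{10},\frac3{10},0,\dots,0)\in mS$. Hence $d_m=1/\sqrt{10}$ for every
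$\varepsilon$.

The point $e_1+\one=(2,1,\dots,1)$ satisfies all the defining inequalities
strictly, so it is an interior point of $mS\subseteq mS+a\Sigma$. By
\eqref{eq:3.2}, the function $f(z)=z_1$ satisfies \eqref{eq:1.1} for every
$a\geq0$.

Now put $\xi=(e_1-e_2)+2\varepsilon(e_1-3e_2)$. The first two defining
inequalities give
\[
m\varphi_S(\xi)\leq1+\varepsilon<1+2\varepsilon=\scalar{e_1}\xi ,
\]
so $f\notin\PP_m^{\widehat S_\Gamma}(\C^n)$ for every cone $\Gamma$ containing
$\xi$. On the other hand,
\[
\scalar\one\xi=-4\varepsilon\qquad\text{and}\qquad|\xi|\geq\sqrt2 .
\]
Given $a\in[0,d_m[$, we therefore have $\xi\in\Gamma_a$ as soon as
$4\varepsilon\leq\sqrt2\,(d_m-a)$, and then \eqref{eq:1.2} is false. Moreover,
as $\varepsilon\to0$ the angle between $\one$ and $\xi$ tends to $\pi/2$, while
$n$, $m$, $a$, and $d_m$ stay fixed. So the angle $\pi/2$ in
Theorem \ref{thm:3.1} cannot be replaced by a larger one depending only on
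these numbers.
\end{example}

For a numerical instance take $n=2$, $m=1$, $a=0$, and
$\varepsilon=\frac1{10}$. Then
\[
S=\ch\{(0,0),(\tfrac{33}{20},\tfrac{11}{20}),(\tfrac{13}5,\tfrac32),
(0,\tfrac32)\},\qquad \tau=\xi/|\xi|=(\tfrac35,-\tfrac45).
\]
We have $\scalar\one\tau=-\frac15>-d_1$ and
$\varphi_S(\tau)=\frac{11}{20}<\frac35=\scalar{e_1}\tau$. See Figure 1.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\draw[fill=gray!20] (0,0)--(1.65,0.55)--(2.6,1.5)--(0,1.5)--cycle;
\draw[->] (-0.2,0)--(3.3,0);
\draw[->] (0,-0.2)--(0,1.8);
\draw[dashed] (0.45,-0.35)--(3.05,1.6);
\draw[->] (2.45,1.15)--(2.69,0.83) node[right] {\small$\tau$};
\fill (1,0) circle (0.018) node[below right] {\small$e_1$};
\fill (2,1) circle (0.018) node[above left] {\small$e_1+\one$};
\node at (0.65,0.9) {$S$};
\end{tikzpicture}

{\small Figure 1: The supporting line with normal $\tau$ separates $e_1$ from
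$S$.}
\end{figure}

This instance shows where the proof of \cite[Theorem 7.2]{MSSS} breaks down.
For a unit vector $\tau$ with $\scalar\alpha\tau>m\varphi_S(\tau)$, it is
inferred there that $\scalar\alpha\tau-m\varphi_S(\tau)\geq d_m$. But a
separating hyperplane can be much closer to $\alpha$ than the set $mS$ is. Here
the two distances are $1/20$ and $1/\sqrt{10}$.

Part (iii) of \cite[Corollary 7.3]{MSSS}, which is Corollary \ref{cor:3.2}(iii)
with $\Gamma_a$ in place of $\Pi$, fails as well. In Example \ref{ex:4.1}, with
$\varepsilon$ small, $\Gamma_a$ contains $e_2,\dots,e_n$, $e_1-e_2$, and $\xi$.
A lattice point $x$ of $m\widehat S_{\Gamma_a}$ thus has $x_2,\dots,x_n\leq1$,
$x_1\leq x_2+1$, and $(x_1,x_2)\neq(1,0)$, so it lies in $mS$. Nevertheless
$z_1\notin\PP^S_m(\C^n)$.

\section{Lelong classes of lower sets}
\label{sec:5}

The lower sets of Corollary \ref{cor:3.2} can be recognized from their Lelong
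classes. The following is \cite[Theorem 5.8]{MSSS}.

\begin{theorem}\label{thm:5.1}
For a compact convex set $S\subset\R^n_+$ with $0\in S$ and
$\sigma_S=\varphi_S(\one)$, these conditions are equivalent:
\begin{enumerate}
\item[{\bf(i)}] $S$ is a lower set.
\item[{\bf(ii)}] $S=\widehat S_{\R^n_+}$.
\item[{\bf(iii)}] $\varphi_S(\xi)=\varphi_S(\xi^+)$ for all $\xi\in\R^n$.
\item[{\bf(iv)}] $H_S(z-w)\leq H_S(z)+\sigma_S\|w\|_\infty$ for all
$z,w\in\C^n$.
\item[{\bf(v)}] $\LL^S(\C^n)$ is invariant under translations.
\item[{\bf(vi)}] $\LL^S(\C^n)$ is invariant under $u\mapsto u*\chi$ whenever
$0\leq\chi\in\mathcal C_0^\infty(\C^n)$ and $\int_{\C^n}\chi\,d\lambda=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By monotonicity $\varphi_S(\xi)\leq\varphi_S(\xi^+)$ always holds, so (iii)
amounts to
\begin{equation}\label{eq:5.1}
\scalar s{\xi^+}\leq\varphi_S(\xi),\qquad s\in S,\ \xi\in\R^n.
\end{equation}

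\noindent{\bf(i)$\Rightarrow$(iii):} Replace $s_j$ by $0$ wherever $\xi_j<0$.
The new point $x$ lies in $S$, and $\scalar s{\xi^+}=\scalar x\xi$.

\smallskip\noindent{\bf(iii)$\Rightarrow$(ii):} If $x\in\widehat S_{\R^n_+}$,
then $\scalar x\xi\leq\scalar x{\xi^+}\leq\varphi_S(\xi^+)=\varphi_S(\xi)$ for
all $\xi$, so $x\in S$ by \eqref{eq:2.1}.

\smallskip\noindent{\bf(ii)$\Rightarrow$(i):} For $\xi\in\R^n_+$ the inequality
$\scalar x\xi\leq\varphi_S(\xi)$ persists when the coordinates of $x$ are
decreased.

\smallskip\noindent{\bf(iii)$\Rightarrow$(iv):} We have
$H_S(z)=\varphi_S(\log^+|z_1|,\dots,\log^+|z_n|)$ on $\C^{*n}$. The right-hand
side is continuous, so by Definition \ref{def:2.1} the formula holds on $\C^n$.
Now use $\log^+|z_j-w_j|\leq\log^+|z_j|+\|w\|_\infty$ together with the
monotonicity and subadditivity of $\varphi_S$.

\smallskip\noindent{\bf(iv)$\Rightarrow$(v) and (vi):} Both operations preserve
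plurisubharmonicity. If $u\leq c+H_S$, then
$u(z-w)\leq c+\sigma_S\|w\|_\infty+H_S(z)$. This gives (v), and integration
against $\chi(w)\,d\lambda(w)$ gives (vi).

\smallskip\noindent{\bf(v) or (vi)$\Rightarrow$(iii):} Fix $s\in S$ and put
$u(z)=\sum_js_j\log|z_j|$, omitting the terms with $s_j=0$. Then $u\leq H_S$ on
$\C^{*n}$, and on $\C^n$ by taking limits, so $u\in\LL^S(\C^n)$. Let
$v=u(\cdot+\one)$ in case (v), and $v=u*\chi$ for any one kernel $\chi$ in case
(vi). Then $v\in\LL^S(\C^n)$ and $v(e^\xi)=\sum_js_jv_j(e^{\xi_j})$, where
\[
v_j(r)=\log(1+r)\qquad\text{or}\qquad
v_j(r)=\int_{\C^n}\log|r-w_j|\,\chi(w)\,d\lambda(w).
\]
In both cases $v_j(r)-\log^+r$ is continuous on $[0,+\infty[$ and tends to $0$
at infinity, so it is bounded. Hence there are constants $C$ and $C'$ with
\[
\scalar s{\xi^+}\leq v(e^\xi)+C\leq\varphi_S(\xi)+C',\qquad\xi\in\R^n.
\]
Replacing $\xi$ by $t\xi$, dividing by $t$, and letting $t\to+\infty$, we obtain
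\eqref{eq:5.1}.
\end{proof}

The last step shows slightly more than the theorem states: if $S$ is not a
lower set, then no kernel $\chi$ as in (vi) preserves $\LL^S(\C^n)$.

\end{document}
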